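\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\stir}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Kerov's character polynomials in large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kerov's polynomial $\Sigma_k$ expresses the normalized characters of the symmetric groups on a $k$-cycle in terms of free cumulants. Its coefficients are known to be positive, but beyond the linear terms their size has been understood only for fixed genus. We give an asymptotic product formula for the coefficient of every monomial of bounded length as the genus tends to infinity, with no restriction on $k$ or on the monomial. We also give upper and lower bounds for monomials of any length. The results show that, as the genus goes from zero to infinity, the graded pieces of Kerov's polynomials pass from free cumulants to Boolean cumulants.
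\end{abstract}

\section{Introduction}

Let $\omega$ be a partition of $N$, and let $\chi_\omega$ be the irreducible character of $\mfS_N$ that it indexes. For $k\le N$, the \emph{normalized character} on a $k$-cycle is
\[
\widehat\chi_\omega(k\,1^{N-k})=N(N-1)\cdots(N-k+1)\,\frac{\chi_\omega(k\,1^{N-k})}{\chi_\omega(1^N)} .
\]
Let $x_i$ be the contents of the boxes that can be added to $\omega$, and $y_i$ the contents of those that can be removed. Set
\[
H_\omega(z)=\frac{\prod_i(z-y_i)}{\prod_i(z-x_i)}=\sum_{i\ge0}M_iz^{-i-1},\qquad X(z)=\frac1{H_\omega(z)} .
\]
The \emph{free cumulants} $R_i$ and the \emph{Boolean cumulants} $B_i$ of $\omega$ are defined by
\begin{equation}\label{eq:cum}
z=X(z)+\sum_{i\ge2}R_iX(z)^{1-i},\qquad X(z)=z-\sum_{i\ge2}B_iz^{1-i}.
\end{equation}
Thus each $B_n$ is a polynomial in the $R_i$; for example, $B_4=R_4+R_2^2$.

By a theorem of Kerov and Biane \cite{bi}, there is a unique polynomial $\Sigma_k$ in $R_2,R_3,\ldots$ whose value is $\widehat\chi_\omega(k\,1^{N-k})$ for every $\omega$ with $N\ge k$. These are \emph{Kerov's polynomials}. For instance,
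\begin{align*}
\Sigma_5&=R_6+15R_4+5R_2^2+8R_2,\\
\Sigma_7&=R_8+70R_6+84R_4R_2+56R_3^2+14R_2^3+469R_4+224R_2^2+180R_2 .
\end{align*}
Throughout, $\mu=(\mu_1\ge\cdots\ge\mu_\ell)$ is a partition of $n$ with all parts at least $2$, and $m_i(\mu)$ is its number of parts equal to $i$. The monomial $R_\mu=R_{\mu_1}\cdots R_{\mu_\ell}$ has \emph{weight} $n$ and \emph{length} $\ell$. It can appear in $\Sigma_k$ only if
\[
n=k+1-2g
\]
for an integer $g\ge0$, called the \emph{genus}. We write $\Sigma_{k,2g}$ for the sum of the terms of genus $g$. The subject of this paper is the size of the coefficients $[R_\mu]\Sigma_k$.

\subsection{Main results}

The terms of small genus are well understood. Biane \cite{bi} showed that $\Sigma_{k,0}=R_{k+1}$. \'Sniady \cite{sn} found $\Sigma_{k,2}$, and Goulden and Rattan \cite{gr} found $\Sigma_{k,4}$ together with a signed formula for general genus. Rattan \cite{ra} used these three cases to prove that the terms of the three highest degrees in Stanley's character polynomials \cite{st} are positive.

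F\'eray then proved the positivity conjectures of Stanley \cite{fe2} and of Kerov \cite{fe1} in full. Do\l\k{e}ga, F\'eray and \'Sniady \cite{dfs} showed that $[R_\mu]\Sigma_k$ counts certain factorizations of a $k$-cycle, which are one-face maps of genus $g$ with an expansion property. For each fixed $g$, Do\l\k{e}ga and \'Sniady \cite{ds} proved Lassalle's conjecture \cite{la} that the coefficients are given by a symmetric function of $\mu$, of degree $4g-4$, times an explicit factor.

None of this gives the size of the coefficients when $g$ grows. That is the regime of almost all graded pieces of $\Sigma_k$ for a long cycle. Large genus asymptotics are known for related numbers (see, for example, \cite{ag,eflw}). For Kerov's polynomials, as far as we know, they are available only for the linear terms, through the formula
\begin{equation}\label{eq:h}
h_{k,g}:=[R_n]\Sigma_k=\frac{2}{k(k+1)}\stir{k+1}{n-1}
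\end{equation}
(see \cite{bi,gr}). Here the bracket is an unsigned Stirling number of the first kind.

For $g\ge1$ define $t=t(k,g)>0$ and the function $\psi$ by
\begin{equation}\label{eq:t}
\frac{t}{e^t-1}=1-\frac{2g}{k},\qquad \psi(x)=1-\frac{1-e^{-x}}{x}.
\end{equation}
The function $\psi$ increases from $0$ to $1$, and $\psi(x)\sim x/2$ as $x\to0$. Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $\ell\ge1$. As $g\to\infty$,
\[
[R_\mu]\Sigma_k\;\sim\;\frac{2}{k(k+1)}\stir{k+1}{n-1}\,
\frac{(n-2)!}{(n-\ell-1)!\,\prod_i m_i(\mu)!}\,
\prod_{a=2}^{\ell}\psi\bigl(t(\mu_a-1)\bigr),
\]
uniformly over all $\mu$ of length $\ell$, where $n=|\mu|$ and $k=n+2g-1$.
\end{theorem}

No relation between $g$ and $k$ is assumed, so $t$ may tend to $0$, to $\infty$, or to any value in between. By \cite{dfs}, the theorem also counts the corresponding maps asymptotically.

The middle factor in Theorem \ref{thm:main} is $[R_\mu]B_n$. It is therefore natural to consider
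\[
r_k(\mu)=\frac{[R_\mu]\Sigma_k}{h_{k,g}\,[R_\mu]B_n},
\]
and our second result bounds this ratio for every monomial.

\begin{theorem}\label{thm:all}
There is an absolute constant $C$ such that, for all $g\ge1$ and all $\mu$,
\[
1-\frac Ct\sum_{a=1}^{\ell}\frac1{\mu_a}\;\le\; r_k(\mu)\;\le\;1 .
\]
\end{theorem}

Since $t\ge\log(k/(n-1))$, this has the following consequence.

\begin{corollary}
For fixed $n\ge2$, the polynomial $\Sigma_{n+2g-1,\,2g}/h_{n+2g-1,\,g}$ equals the free cumulant $R_n$ when $g=0$, and converges to the Boolean cumulant $B_n$ as $g\to\infty$. More generally, if $k\to\infty$ and $n=o(\log k)$, then $r_k(\mu)\to1$ uniformly over all $\mu\vdash n$.
\end{corollary}

At the other end of the range, suppose that $g\to\infty$ with $g=o(k)$, so that $t\sim4g/k$. Theorem \ref{thm:main} then exhibits a threshold for the parts at $k/g$. If all parts are much larger than $k/g$, then
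\[
\prod_i m_i(\mu)!\;[R_\mu]\Sigma_k\sim h_{k,g}\,k^{\ell-1},
\]
which does not depend on the parts at all. Each part $\mu_a$ much smaller than $k/g$ replaces one factor $k$ by $2g(\mu_a-1)$.

The formula is already close for small $k$. For $\mu=(2,2)$ and $k=5,7,9$, the ratio $r_k(\mu)$ is $0.33$, $0.48$, $0.56$, while $\psi(t)$ is $0.35$, $0.48$, $0.55$.

We do not obtain an asymptotic formula in one remaining regime, where $\ell\to\infty$ and the error term of Theorem \ref{thm:all} does not tend to zero.

In Section \ref{sec:ineq} we prove two inequalities that compare $\Sigma_k$ with its linear and quadratic terms in the Boolean cumulants. In Section \ref{sec:all} we estimate those terms and prove Theorem \ref{thm:all}. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. The facts that we need about Boolean cumulants are collected first.

\subsection{Boolean cumulants}

We write $[z^{-1}]$ for the coefficient of $z^{-1}$ in an expansion at infinity. It is unchanged by any substitution $z\mapsto z+\text{const}+O(1/z)$. The following form of Frobenius's formula appears in \cite{bi} and in \cite[Theorem 1.2]{gr}, up to a translation of $z$.

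\begin{theorem}[Biane]\label{thm:biane}
For $k\ge1$,
\[
\Sigma_k=-\frac1k\,[z^{-1}]\prod_{j=0}^{k-1}X(z+j).
\]
\end{theorem}

Rattan and \'Sniady \cite{rs} used this formula to expand $\Sigma_k$ in Boolean cumulants. They conjectured that the signs in this expansion are determined by the length of the monomial, which Koshida \cite{ko} proved. Accordingly we write
\[
\Sigma_k=\Sigma_k^{(1)}-\Sigma_k^{(2)}+\Sigma_k^{(3)}-\cdots,
\]
where $\Sigma_k^{(r)}$ is homogeneous of degree $r$ in the $B_i$.

Put $P(z)=z(z+1)\cdots(z+k-1)$. From Theorem \ref{thm:biane} and \eqref{eq:cum},
\begin{align}
\Sigma_k^{(1)}&=\sum_g h_{k,g}B_{k+1-2g},&
h_{k,g}&=\frac1k[z^{-1}]\sum_{j}\frac{P(z)}{(z+j)^n},\label{eq:lin}\\
\Sigma_k^{(2)}&=\frac12\sum_{a,b\ge2}h_k(a,b)B_aB_b,&
h_k(a,b)&=\frac1k[z^{-1}]\sum_{i\ne j}\frac{P(z)}{(z+i)^a(z+j)^b},\label{eq:quad}
\end{align}
where $i$ and $j$ run from $0$ to $k-1$.

A noncrossing partition of $\{1,\ldots,n\}$ is \emph{irreducible} if $1$ and $n$ lie in the same block. By Lehner \cite{le}, $B_n$ is the sum, over such partitions without singletons, of the product of the free cumulants indexed by the block sizes.

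Let $\partial_\mu$ denote $\prod_a\partial/\partial R_{\mu_a}$ followed by setting all $R_i=0$. Thus $\partial_\mu=\prod_i m_i(\mu)!\,[R_\mu]$. Then $\partial_\mu B_n$ counts the irreducible noncrossing partitions with blocks labelled $1,\ldots,\ell$, where block $a$ has size $\mu_a$. Lagrange inversion applied to \eqref{eq:cum} gives
\begin{equation}\label{eq:dB}
\partial_\mu B_n=\frac{(n-2)!}{(n-\ell-1)!}.
\end{equation}

\section{Two Inequalities for Kerov's Polynomials}\label{sec:ineq}

The Boolean expansion of $\Sigma_k$ behaves like an inclusion--exclusion formula once it is rewritten in free cumulants. We need the first two of the resulting inequalities.

\begin{proposition}\label{prop:bonf}
For all $k$ and $\mu$,
\[
\partial_\mu\Sigma_k^{(1)}-\partial_\mu\Sigma_k^{(2)}\;\le\;\partial_\mu\Sigma_k\;\le\;\partial_\mu\Sigma_k^{(1)} .
\]
\end{proposition}

\subsection{Jucys--Murphy Elements and the Operator $L$}

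Let $J=(1\;*)+\cdots+(N\;*)$ in the group algebra of the permutations of $\{1,\ldots,N,*\}$. Let $E$ be the linear map that keeps the permutations fixing $*$ and sends the others to zero. We use the following result from \cite{bi1,bi}.

\begin{theorem}[Biane]\label{thm:jm}
The element $E(J^m)$ is central in $\mathbb Q\mfS_N$, and it acts in the representation $\omega$ as the scalar $M_m$.
\end{theorem}

Let $\mathcal A=\mathbb Q[[w,p_1,p_2,\ldots]]$, with $w$ of degree $1$ and $p_i$ of degree $i$. For $f$ free of $w$, define
\[
L(fw^j)=\sum_{i=1}^{j}p_if\,w^{j-i}+\sum_{i\ge1}i\,\frac{\partial f}{\partial p_i}\,w^{j+i}.
\]
This operator preserves degree. It is the Schur case of the Lax operator of Nazarov and Sklyanin \cite{ns}, which has been used to study Boolean cumulants in \cite{bd}, among other places. Let $\pr$ be the map that sets $w=0$, and let $L'=(1-\pr)L$.

\begin{lemma}\label{lem:lax}
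The Schur function $s_\omega$, written in the power sums $p_i$, satisfies
\[
\pr L\,(L')^{m-1}s_\omega=B_m\,s_\omega\qquad(m\ge1),
\]
where $B_1=0$.
\end{lemma}

\begin{proof}
For a permutation $\sigma$, put $\ch\sigma=w^jp_\rho$, where $*$ lies in a cycle of length $j+1$ and the other cycles have type $\rho$. Multiplication by $(a\;*)$ either cuts the cycle of $*$ or joins it to another cycle. Hence $\ch(\sigma J)=L\ch\sigma$, and clearly $\ch E=\pr\ch$.

Since $s_\omega=\ch\bigl(\frac1{N!}\sum_{\sigma\in\mfS_N}\chi_\omega(\sigma)\sigma\bigr)$, Theorem \ref{thm:jm} gives $\pr L^ms_\omega=M_ms_\omega$. Splitting at the first return to $w^0$, we have
\[
\pr L^m s_\omega=\sum_{i=1}^m\pr L^{m-i}\,\pr L\,(L')^{i-1}s_\omega .
\]
By \eqref{eq:cum} we also have $M_m=\sum_{i=1}^mB_iM_{m-i}$. The lemma follows by induction on $m$.
\end{proof}

From now on, an element of $\mathcal A$ also denotes the operator of multiplication by that element. Define
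\[
Y=w(1-Lw)^{-1},\qquad \beta(y)=\sum_{m\ge2}B_my^{m-1}.
\]
The operator $Y$ raises degree by at least one.

\begin{lemma}\label{lem:fix}
Regard the $B_m$ as indeterminates. The equation
\begin{equation}\label{eq:fix}
\Omega=\beta\bigl(Y(1+\Omega Y)^{-1}\bigr)\,1
\end{equation}
has a unique solution $\Omega$ that is a power series in $w$ and the $p_i$. The coefficient of the monomial $w^k$ in $\Omega$ is $\Sigma_k$.
\end{lemma}

\begin{proof}
The equation determines $\Omega$ degree by degree. It is therefore enough to find, for each $\omega$, a solution with $B_m=B_m(\omega)$ in which the coefficient of $w^k$ is $\widehat\chi_\omega(k\,1^{N-k})$ for $k\le N$.

Make the substitution $p_1\mapsto1-p_1$ and $p_i\mapsto-p_i$ for $i\ge2$. It sends $N!\,s_\omega/\chi_\omega(1^N)$ to a polynomial $\tau$ with constant term $1$. The coefficient of $p_k$ in $\tau$ is $-\widehat\chi_\omega(k\,1^{N-k})/k$.

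The substitution turns $L$ into $\widetilde L=S-L$, where $S(fw^j)=fw^{j-1}$ for $j\ge1$ and $Sf=0$. Put $\widetilde L'=(1-\pr)\widetilde L$. Since $\widetilde Lw=1-Lw$, every $F\in w\mathcal A$ satisfies
\[
F=Y\widetilde LF=Y\pr\widetilde LF+Y\widetilde L'F .
\]
Start from $F=\widetilde L'\tau=-L\tau$ and iterate. By Lemma \ref{lem:lax}, we obtain $-L\tau=\beta(Y)\tau$.

Now let $\Omega=-\tau^{-1}L\tau$, a series whose coefficient of $w^k$ is the required one. The product rule gives $L(\tau F)=\tau(L-\Omega)F$. Therefore
\[
\tau^{-1}Y\tau=w(1-Lw+\Omega w)^{-1}=Y(1+\Omega Y)^{-1},
\]
and \eqref{eq:fix} follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bonf}}

Replace each $B_m$ by $sB_m$ in $\Omega$, divide by $s$, and call the result $\Omega_s$. (Such a scaling of Boolean cumulants also underlies the semigroup of Belinschi and Nica \cite{bn}.) The coefficient of $w^k$ in $\Omega_s$ is $\sum_r(-s)^{r-1}\Sigma_k^{(r)}$. Moreover $\Omega_s=U1$, where
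\[
U=\beta(Z),\qquad Z=Y(1+s\Omega_sY)^{-1}.
\]
Let $\mathcal R(y)=\sum_{i\ge2}R_iy^{i-1}$. By \eqref{eq:cum} we have $\beta(y)=\mathcal R\bigl(y(1-\beta(y)y)^{-1}\bigr)$. Also
\[
Z(1-UZ)^{-1}=Y\bigl(1-(U-s\Omega_s)Y\bigr)^{-1}.
\]
For an operator $V$, write $V^\circ$ for $V$ minus multiplication by $V1$. We obtain
\begin{equation}\label{eq:U}
U=\mathcal R\Bigl(Y\bigl(1-\bigl(U^\circ+(1-s)(U1)\bigr)Y\bigr)^{-1}\Bigr).
\end{equation}

Write $F\succeq F'$ if all coefficients of $F-F'$ are polynomials in $1-s$ and the $R_i$ with nonnegative coefficients. Call an operator $V$ \emph{admissible} if
\[
V(F')\succeq0\quad\text{and}\quad V(FF')\succeq F\,V(F')
\]
for all monomials $F,F'$ in $w$ and the $p_i$. Sums and products of admissible operators are admissible. So is multiplication by any $F\succeq0$.

The operator $L$ is admissible, because
\[
L(w\cdot fw^j)=wL(fw^j)+p_{j+1}f,\qquad L(p_iF)=p_iLF+iw^iF .
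\]
Hence $Y$ is admissible. Finally, if $V$ is admissible then so is $V^\circ$, since
\[
V^\circ(F')=V(F')-F'\,V1,\qquad V^\circ(FF')-FV^\circ(F')=V(FF')-FV(F').
\]

In \eqref{eq:U}, the component of the right side that raises degree by $j$ involves only components of $U$ that raise degree by less than $j$. By induction $U$ is admissible, and so $\Omega_s\succeq0$. Thus there are numbers $A_j\ge0$ with
\[
\sum_{r\ge1}(-s)^{r-1}\partial_\mu\Sigma_k^{(r)}=\sum_{j\ge0}A_j(1-s)^j .
\]
It follows that
\[
\partial_\mu\Sigma_k=A_0,\qquad \partial_\mu\Sigma_k^{(1)}=\sum_jA_j,\qquad \partial_\mu\Sigma_k^{(2)}=\sum_jjA_j ,
\]
which gives both inequalities.\hfill$\Box$

\section{Terms of Arbitrary Length}\label{sec:all}

Both theorems are trivial when $\ell=1$, so we assume from now on that $n\ge4$ and $g\ge1$. In this section $c$ and $C$ denote positive absolute constants, which may change from line to line. We write $a\asymp b$ for $cb\le a\le Cb$.

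\subsection{The Linear Terms}

Let $d>0$ be the solution of the two equivalent equations
\begin{equation}\label{eq:d}
\sum_{j=0}^k\frac d{d+j}=n-1,\qquad \sum_{j=0}^k\frac j{d+j}=2g+1 .
\end{equation}
Define
\[
\lambda=\log\Bigl(1+\frac kd\Bigr),\quad \kappa=\frac k{d+k},\quad
G=n\min\Bigl(1,\frac kd\Bigr),\quad \sigma^2=\sum_{j=1}^k\frac{dj}{(d+j)^2}.
\]

\begin{lemma}\label{lem:par}
The following hold.
\begin{enumerate}
\item[(a)] $n-2\le d\lambda\le n-1$, \ $t\le\lambda\le t+2/(n-2)$, \ and $\lambda\le2\log k$.
\item[(b)] $\sigma^2\asymp G$ and $G\ge c$.
\item[(c)] $h_{k,g}\ge cW$, where $W=\dfrac{P(d)\,d^{1-n}}{k\kappa\sqrt G}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bounds on $d\lambda$ come from comparing the first sum in \eqref{eq:d} with an integral. The function $\varphi(x)=\log((e^x-1)/x)$ vanishes at $0$, and its derivative lies between $1/2$ and $1$. We have
\[
\varphi(t)=\log\frac k{n-1},\qquad \varphi(\lambda)=\log\frac k{d\lambda},
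\]
and the other bounds follow.

(b) Suppose that $d\ge k$. Then $n\asymp k$, and each of $\sigma^2$, $G$ and $2g+1$ is $\asymp k^2/d$.

Suppose that $d<k$. Then $G=n$ and $\sigma^2\le n$. For the lower bound, consider the sum $\sum_{j=1}^kd/(d+j)=n-2$. An index $j<d/2$ contributes at most $1$, while the index $\lfloor d\rfloor+1-j$ lies in $(d/2,d]$ and contributes at least $1/2$. So the indices $j\ge d/2$ contribute at least $(n-2)/3$. For these indices $j/(d+j)\ge1/3$, and hence $\sigma^2\ge(n-2)/9$.

(c) Let $\xi$ be the number of successes in independent trials with success probabilities $d/(d+j)$, for $0\le j\le k$. It has mean $n-1$ and variance $\sigma^2$, and
\[
\Pr(\xi=n-1)=\stir{k+1}{n-1}\frac{d^{n-1}}{(d+k)P(d)} .
\]
By Darroch's theorem \cite{da}, when the mean of such a variable is an integer, it is a most likely value. Chebyshev's inequality then gives $\Pr(\xi=n-1)\ge3/(4(4\sigma+1))$. Now use (b) and \eqref{eq:h}.
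\end{proof}

\begin{lemma}\label{lem:P}
For integers $0\le j\le(k-1)/2$ and for $|\theta|\le\pi$,
\[
|P(-j+de^{\ii\theta})|\le P_j\,e^{-cG\theta^2},\qquad\text{where }P_j=P(d)\prod_{r=1}^j\frac{d+r}{d+k-r}.
\]
Moreover $P_j\le CP(d)e^{-\kappa j/4}$. For $j\ge1$, this last bound remains true when multiplied by $(d+1)/(d+k-1)$.
\end{lemma}

\begin{proof}
The factors of $P(-j+de^{\ii\theta})$ are $de^{\ii\theta}+r$ for $-j\le r\le k-1-j$. Each has modulus at most $d+|r|$, and the product of these bounds is $P_j$. For $r>0$ we have the better bound
\[
|de^{\ii\theta}+r|\le(d+r)\exp\bigl(-v(r)(1-\cos\theta)\bigr),\qquad v(r)=\frac{dr}{(d+r)^2}.
\]
All $r$ from $1$ to $m=\lfloor(k-1)/2\rfloor$ occur. Since $k\le3m$ and $v(r)\le3v(\lceil r/3\rceil)$, we have $\sum_{r\le m}v(r)\ge\sigma^2/9$. This proves the first claim.

For the others, note that each factor $(d+r)/(d+k-r)$ is at most $1$. It is at most $1-\kappa/2$ when $r\le k/4$, which holds for at least $\lfloor j/2\rfloor$ of the factors. For the last claim, set aside the factor with $r=1$.
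\end{proof}

\subsection{The Quadratic Terms}

\begin{lemma}\label{lem:quad}
If $a,b\ge2$ and $a+b=n$, then
\[
|h_k(a,b)|\le C\,h_{k,g}\,d\,\Bigl(\frac1a+\frac1b\Bigr).
\]
\end{lemma}

\begin{proof}
Evaluate the term $(i,j)$ of \eqref{eq:quad} by integrating over the boundary of the union of the two discs of radius $d$ centred at $-i$ and $-j$. Then group the arcs according to the circle on which they lie. With $z=-j+de^{\ii\theta}$, this gives
\[
|h_k(a,b)|\le\frac{d^{1-n}}{2\pi k}\sum_j\int_{-\pi}^{\pi}|P(z)|\,(\Phi_a+\Phi_b)\,d\theta,
\qquad
\Phi_a=\sum_{\substack{i\ne j\\ |z+i|\ge d}}\Bigl|\frac d{z+i}\Bigr|^a .
\]
The reflection $z\mapsto1-k-z$ allows us to restrict to $j\le(k-1)/2$, at the cost of a factor $2$. By Lemma \ref{lem:par}(c), it is enough to show that
\begin{equation}\label{eq:goal}
\sum_{j\le(k-1)/2}\int_{-\pi}^{\pi}|P(z)|\,\Phi_a\,d\theta\le C\,\frac{P(d)}{\kappa\sqrt G}\cdot\frac da .
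\end{equation}
We use Lemma \ref{lem:P} throughout. In particular, $\sum_jP_j\le CP(d)/\kappa$.

First let $|\theta|>\pi/3$. At most $6d$ indices $i\ne j$ have $|i-j|\le3d$, and the other indices satisfy $|z+i|\ge\frac23|i-j|$. Since $a\ge2$, it follows that
\[
\Phi_a\le C\min(k,d)=CGd/n\le CGd/a .
\]
As $Ge^{-cG}\le CG^{-1/2}$, this range satisfies \eqref{eq:goal}.

Now let $|\theta|\le\pi/3$. For $i>j$ we have $|z+i|\ge d+(i-j)/2$. These indices contribute at most $2d/(a-1)$ to $\Phi_a$, which again agrees with \eqref{eq:goal}.

An index $i<j$ with $|z+i|\ge d$ must have $j-i\ge2d\cos\theta\ge d$. So such indices contribute at most $j$, and they occur only when $j\ge d$. In that case $\kappa\ge2/3$, and
\[
\sum_{j\ge d}jP_j\le\frac{CP(d)}k\sum_{j\ge1}j(j+1)e^{-j/6}\le\frac{CP(d)}{k}.
\]
By Lemma \ref{lem:par}(a) we have $1/k\le C/\lambda\le Cd/n$. Integrating over $\theta$ gives \eqref{eq:goal}.
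\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}

By \eqref{eq:lin} we have $\partial_\mu\Sigma_k^{(1)}=h_{k,g}\,\partial_\mu B_n$. So the upper bound is contained in Proposition \ref{prop:bonf}, and for the lower bound we must estimate $\partial_\mu\Sigma_k^{(2)}$.

For a nonempty set $A\subseteq\{1,\ldots,\ell\}$, let $\mu_A=\sum_{a\in A}\mu_a$. Let $b(A)$ be the number of irreducible noncrossing partitions whose blocks are labelled by $A$, with block $a$ of size $\mu_a$. By \eqref{eq:quad},
\[
\partial_\mu\Sigma_k^{(2)}=\frac12\sum_Ah_k(\mu_A,\mu_{A^c})\,b(A)\,b(A^c),
\]
where $A$ runs over the nonempty proper subsets. When $\mu_A\le\mu_{A^c}$, we have $\mu_{A^c}-1\ge n/4$. So Lemma \ref{lem:quad} gives
\begin{equation}\label{eq:two}
\partial_\mu\Sigma_k^{(2)}\le C\,h_{k,g}\,\frac dn\sum_A\frac{\mu_{A^c}-1}{\mu_A}\,b(A)\,b(A^c).
\end{equation}

Take a labelled irreducible noncrossing partition of $\{1,\ldots,n\}$, and mark a block $a$ that does not contain $1$. The interval spanned by this block is a union of blocks, with label set $A$ say, and these blocks form an irreducible partition. Deleting the interval leaves an irreducible partition labelled by $A^c$, in which one of the $\mu_{A^c}-1$ inner gaps is marked. This correspondence is a bijection, and $\mu_A\ge\mu_a$.

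Hence the sum in \eqref{eq:two} is at most $\partial_\mu B_n\cdot\sum_a1/\mu_a$. Finally, $d/n\le1/\lambda\le1/t$ by Lemma \ref{lem:par}(a), and Proposition \ref{prop:bonf} gives the lower bound.\hfill$\Box$

\section{Terms of Bounded Length}\label{sec:main}

When $t$ is small, $r_k(\mu)$ can be very small, and the Boolean expansion has a great deal of cancellation. We remove it by measuring all factors of Biane's product from the factor that carries the largest part of $\mu$.

\subsection{An Exact Formula}

For $2\le a\le\ell$ put $\nu_a=\mu_a-1$, and for $0\le i\le k-1$ put $z_i=z+i$. For an index $j$ and a nonempty set $A\subseteq\{2,\ldots,\ell\}$, define
\[
f_a(y)=\Bigl(\frac d{z_j}\Bigr)^{\nu_a}-\Bigl(\frac dy\Bigr)^{\nu_a},\qquad
\phi_A=\sum_{i=0}^{k-1}\frac{\partial^{|A|-1}}{\partial y^{|A|-1}}\Bigl(\frac1y\prod_{a\in A}f_a(y)\Bigr)\Big|_{y=z_i}.
\]
The dependence on $j$ is not shown in the notation. Let
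\[
\Psi(z)=\sum_{j=0}^{k-1}\Bigl(\frac d{z_j}\Bigr)^{\mu_1}\sum_{\mathcal S}\prod_{A\in\mathcal S}\phi_A,
\qquad
\Psi_0(z)=\sum_{j=0}^{k-1}\Bigl(\frac d{z_j}\Bigr)^{n},
\]
where $\mathcal S$ runs over the set partitions of $\{2,\ldots,\ell\}$.

\begin{lemma}\label{lem:exact}
We have
\[
\partial_\mu\Sigma_k=\frac{d^{\ell-1-n}}k\,[z^{-1}]\,P(z)\Psi(z),\qquad
h_{k,g}=\frac{d^{-n}}k\,[z^{-1}]\,P(z)\Psi_0(z).
\]
\end{lemma}

\begin{proof}
The second formula is \eqref{eq:lin}. For the first, let $K(x)=x+\sum_iR_ix^{1-i}$, so that $K(X(z))=z$ and $\partial X/\partial R_m=-X^{1-m}X'$. Differentiate the formula of Theorem \ref{thm:biane}, and change variable to $x=X(z+j)$ in the $j$th term. This gives
\[
\frac{\partial\Sigma_k}{\partial R_{\mu_1}}=\frac1k\sum_j[x^{-1}]\,x^{-\mu_1}\prod_{i=0}^{k-1}X\bigl(K(x)+i-j\bigr).
\]
To take the remaining derivatives, set $K(x)=x+\sum_{a\ge2}\epsilon_ax^{-\nu_a}$ with $\epsilon_a^2=0$, and extract the coefficient of $\epsilon_2\cdots\epsilon_\ell$.

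Substitute $x=z_j$. The $i$th factor of the product is then the solution $y$ of
\[
y=z_i+\sum_{a\ge2}\epsilon_ad^{-\nu_a}f_a(y).
\]
Apply Lagrange inversion to $\log y$ and sum over $i$. The product becomes
\[
P(z)\exp\Bigl(\sum_A\phi_A\prod_{a\in A}\epsilon_ad^{-\nu_a}\Bigr).
\]
Since $\sum_{a\ge2}\nu_a=n-\mu_1-\ell+1$, the first formula follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By \eqref{eq:h} and \eqref{eq:dB}, we must show that
\[
r_k(\mu)\sim\prod_{a\ge2}\psi(t\nu_a)
\]
along every sequence of pairs $(g,\mu)$ with $g\to\infty$. Passing to a subsequence, we may assume that $t$ either tends to infinity or stays bounded. In the first case both sides tend to $1$, by Theorem \ref{thm:all}.

So assume that $t\le t_0$. Constants may now depend on $\ell$ and $t_0$. By Lemma \ref{lem:par}(a), $\lambda$ is bounded. Hence $k/d\asymp\lambda$ and $n\asymp k$, and \eqref{eq:d} gives $g\asymp k^2/d$. Also $\lambda-t=O(1/k)=o(\lambda)$. In summary,
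\begin{equation}\label{eq:scales}
t\sim\lambda,\qquad dt\sim n\asymp k,\qquad t\asymp\frac kd\asymp\kappa,\qquad kt\asymp dt^2\asymp G\asymp g .
\end{equation}
Put
\[
\eta_a=\min(1,t\nu_a)\asymp\psi(t\nu_a),\qquad \Theta=\prod_{a\ge2}t\,\psi(t\nu_a).
\]
We shall prove that
\begin{equation}\label{eq:claim}
[z^{-1}]\,P(z)\bigl(\Psi(z)-\Theta\Psi_0(z)\bigr)=o\Bigl(\frac{\Theta\,d\,P(d)}{t\sqrt g}\Bigr).
\end{equation}
By Lemmas \ref{lem:exact} and \ref{lem:par}(c), this implies $\partial_\mu\Sigma_k\sim d^{\ell-1}\Theta\,h_{k,g}$. That is the required statement, because $(dt)^{\ell-1}\sim n^{\ell-1}\sim\partial_\mu B_n$.

We integrate over the curve $\Gamma$ of points at distance $d$ from the segment $[1-k,0]$. It consists of two semicircles and two horizontal segments, and it has length $O(d)$. The reflection $z\mapsto1-k-z$ multiplies both $\Psi$ and $\Psi_0$ by $(-1)^n$ and preserves $|P|$. So we need only consider the right half of $\Gamma$. We call the part $z=de^{\ii\theta}$, $|\theta|\le g^{-1/3}$, the \emph{main arc}.

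\medskip\noindent
\emph{Step 1: bounds on all of $\Gamma$.}
On $\Gamma$ we have $|z+s|\ge d$ for all real $s\in[0,k-1]$. Therefore
\[
|f_a(z_i)|\le\min(2,\nu_ak/d)=O(\eta_a),
\]
and for $1\le r\le\ell$,
\begin{equation}\label{eq:der}
f_a^{(r)}(z_i)=O\Bigl(\Bigl(\frac{\nu_a}d\Bigr)^{r}\Bigl|\frac d{z_i}\Bigr|^{\nu_a}\Bigr).
\end{equation}
By \eqref{eq:scales} we have $1/d=O(t)$ and $\nu_a/d=O(t\eta_a)$. So $f_a^{(r)}(z_i)=O(t^r\eta_a)$ for $0\le r\le\ell$, and the product rule gives
\begin{equation}\label{eq:crude}
\phi_A=O\Bigl(\frac kd\,t^{|A|-1}\prod_{a\in A}\eta_a\Bigr)=O\Bigl(\prod_{a\in A}t\eta_a\Bigr).
\end{equation}
Hence $\Psi$ and $\Theta\Psi_0$ are both $O(k\Theta)=O(g\Theta/t)$ on $\Gamma$.

On the right semicircle, Lemma \ref{lem:P} gives $|P(de^{\ii\theta})|\le P(d)e^{-cg\theta^2}$. On the horizontal segments we have $z=-x\pm\ii d$ with $0\le x\le k-1$. In increasing order, the numbers $|i-x|$ are at most $\frac12,1,2,\ldots,k-1$. So $|P(z)|\le2|P(\ii d)|$ there, once $d\ge1$.

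Thus $|P(z)|\le2P(d)\exp(-cg^{1/3})$ off the main arc, and this part of the integral satisfies \eqref{eq:claim}. On the main arc we have $\int|P(z)|\,|dz|=O(dP(d)/\sqrt g)$. It remains to show that
\begin{equation}\label{eq:arc}
\Psi(z)-\Theta\Psi_0(z)=o(\Theta/t)
\end{equation}
uniformly on the main arc.

\medskip\noindent
\emph{Step 2: the sets $A$ with $|A|\ge2$ are negligible.}
On the main arc we have $|z+s|\ge d+s/2$ for $s\ge0$, and $k=O(d)$. So
\begin{equation}\label{eq:decay}
\Bigl|\frac d{z+s}\Bigr|\le e^{-cs/d}\qquad(0\le s\le k).
\end{equation}
It follows that
\begin{equation}\label{eq:sum}
\sum_i\frac{\nu_a}d\Bigl|\frac d{z_i}\Bigr|^{\nu_a}=O(\eta_a).
\end{equation}

Let $|A|\ge2$, and expand $\phi_A$ by the product rule. If some $f_a$ is differentiated, then \eqref{eq:der} and \eqref{eq:sum} bound the sum over $i$ by $O\bigl(d^{-1}t^{|A|-2}\prod_{b\in A}\eta_b\bigr)$. If only $1/y$ is differentiated, the sum over $i$ is $O\bigl(kd^{-|A|}\prod_{b\in A}\eta_b\bigr)$. By \eqref{eq:scales}, in both cases we gain a factor $O(1/g)$ over \eqref{eq:crude}.

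Since $\mu_1\ge n/\ell$, the bound \eqref{eq:decay} also gives $|d/z_j|^{\mu_1}\le e^{-ctj}$. Fix a large number $D$. The terms with $j>D/t$ contribute $O(e^{-cD}\Theta/t)$ to $\Psi$ and to $\Theta\Psi_0$. Writing $\phi_{\{a\}}=(d/z_j)^{\nu_a}\gamma_a$, we obtain
\begin{equation}\label{eq:reduced}
\Psi-\Theta\Psi_0=\sum_{j\le D/t}\Bigl(\frac d{z_j}\Bigr)^{n}\Bigl(\prod_{a\ge2}\frac{z_j\gamma_a}{d}-\Theta\Bigr)+O\Bigl(\bigl(g^{-1}+e^{-cD}\bigr)\frac\Theta t\Bigr),
\end{equation}
where
\[
\gamma_a=\sum_{i=0}^{k-1}F(i),\qquad F(s)=\frac{1-\bigl(z_j/(z+s)\bigr)^{\nu_a}}{z+s}.
\]

\medskip\noindent
\emph{Step 3: evaluation of $\gamma_a$.}
Let $j\le D/t$. In this step, constants may depend on $D$. We have $z_j/d=1+o(1)$, and $\nu_aj/d=O(1)$. Hence
\[
|z_j/d|^{\nu_a}=O(1),\qquad (z_j/z)^{\nu_a}=1+O(\nu_aj/d).
\]
For $0\le s\le k$ it follows that
\[
F'(s)=O\Bigl(\frac{\eta_a}{d^2}+\frac{\nu_a}{d^2}\Bigl|\frac d{z+s}\Bigr|^{\nu_a}\Bigr).
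\]
By \eqref{eq:decay}, $\int_0^k|F'(s)|\,ds=O(\eta_a/d)=o(t\eta_a)$. So we may replace the sum defining $\gamma_a$ by an integral. With $\Lambda=\log(1+k/z)$, this gives
\[
\gamma_a=\Lambda-\Bigl(\frac{z_j}z\Bigr)^{\nu_a}\frac{1-e^{-\nu_a\Lambda}}{\nu_a}+o(t\eta_a).
\]

Now $\Lambda=\lambda+O(t|\theta|)=t(1+o(1))$. For $u$ on the segment from $t$ to $\Lambda$ we therefore have $1-e^{-\nu_au}=O(\eta_a)$. We use this twice. First, replacing $(z_j/z)^{\nu_a}$ by $1$ changes $\gamma_a$ by $O(\eta_aj/d)=O(t\eta_a/g)$, and leaves $\Lambda\psi(\nu_a\Lambda)$. Second, the derivative of $u\psi(\nu_au)$ is $1-e^{-\nu_au}$, so we may replace $\Lambda$ by $t$ with an error $o(t\eta_a)$. Thus
\[
\gamma_a=t\,\psi(t\nu_a)\,(1+o(1)).
\]

For fixed $D$, the sum in \eqref{eq:reduced} is therefore $o(\Theta/t)$. Letting $g\to\infty$ and then $D\to\infty$ gives \eqref{eq:arc}, which completes the proof.\hfill$\Box$

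\end{document}
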